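\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\mathcal C}

\begin{document}
\title{The largest finite cluster in supercritical percolation:\\ Gumbel fluctuations at almost every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $M_n$ of vertices in the largest finite cluster that meets a box of side $n$, for Bernoulli bond percolation on $\Z^d$ with $d\ge3$ and any $p\in(p_c,1)$. It is known that $M_n$ is asymptotic to a multiple of $(\log n)^{d/(d-1)}$. We prove that, after an affine normalization, $M_n$ converges to the Gumbel law along a set of integers $n$ of logarithmic density one. The fluctuations have order at least $(\log n)^{1/(d-1)}$ for every large $n$, and exactly this order outside a set of arbitrarily small logarithmic density. The same results hold for the second largest cluster of the torus. We do not determine whether any exceptional values of $n$ exist.
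\end{abstract}

\section{Introduction}

In supercritical percolation, a large finite cluster is a droplet, cut off from the infinite cluster by a surface of closed edges. A droplet of volume $N$ has a surface of order $N^{(d-1)/d}$, and its probability is exponentially small in this quantity. A box of side $n$ offers about $n^d$ locations for it, so the largest droplet in the box has volume of order $(\log n)^{d/(d-1)}$. The Wulff construction supplies the constant in this law of large numbers.

This paper concerns the fluctuations of the largest volume, a problem taken up by van der Hofstad and Redig \cite{HR}. The largest of many nearly independent variables with a smooth stretched exponential tail has Gumbel fluctuations. To apply this principle, one must know how the tail changes, up to a factor $1+o(1)$, when $N$ increases by about $N^{1/d}$. The Wulff construction determines the tail only up to a factor $\exp\{o(N^{(d-1)/d})\}$.

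We obtain the finer information for most $N$, without finding an asymptotic formula for the tail. Two surgeries on the cluster, one local and one global, compare the probabilities of nearby volumes directly.

\begin{definition}
Fix $d\ge3$ and $p\in(p_c(\Z^d),1)$. Under $\Pp$, the nearest-neighbour edges of $\Z^d$ are independently open with probability $p$. We write $\cl(x)$ for the vertex set of the open cluster of $x$, and $\cl=\cl(0)$. With $\Lambda_n=\{1,\dots,n\}^d$, let
$$
M_n=\max\big\{|\cl(x)|:x\in\Lambda_n,\ |\cl(x)|<\infty\big\},
$$
the maximum of the empty set being zero.
\end{definition}

\subsection{The centring and the scale}

\begin{definition}
The root of a finite cluster is its lexicographically least vertex. For integers $N\ge1$, set
$$
Q(N)=\Pp\big(N\le|\cl|<\infty\big),\qquad
\rho(N)=\Pp\big(N\le|\cl|<\infty,\ 0\text{ is the root of }\cl\big).
$$
Thus $\rho(N)$ is the number per site of finite clusters with at least $N$ vertices. The hazard rate is
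$$
h(N)=\log\frac{\rho(N)}{\rho(N+1)}>0 .
$$
\end{definition}

\begin{definition}
Let $F:[1,\infty)\to\R$ be the piecewise linear interpolation of $N\mapsto-\log\rho(N)$. For large $n$, define $b_n$ and $a_n$ by
$$
F(b_n)=d\log n,\qquad a_n=1/h(\lfloor b_n\rfloor).
$$
With $G(x)=\exp\{-e^{-x}\}$ denoting the Gumbel distribution function, set
$$
\Delta_n=\sup_{x\in\R}\big|\Pp(M_n\le b_n+a_nx)-G(x)\big| .
$$
\end{definition}

A set $\mathcal N$ of positive integers has logarithmic density one if $\sum_{n\in\mathcal N,\,n\le m}1/n\sim\log m$. This is the natural density here, since $M_n$ depends on $n$ essentially through $\log n$.

\subsection{Statement of results}

Our main result is the limit law.

\begin{theorem}\label{thmgumbel}
Let $d\ge3$ and $p\in(p_c,1)$. There exists $C>0$ such that, for all large $m$,
$$
\frac1{\log m}\sum_{m\le n\le m^2}\frac{\Delta_n}{n}\le C\,\frac{\log\log m}{(\log m)^{1/(2d-2)}} .
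$$
In particular, the set $\mathcal N=\{n:\Delta_n\le(\log n)^{-1/(4d)}\}$ has logarithmic density one, and $(M_n-b_n)/a_n$ converges in distribution to the Gumbel law along $\mathcal N$.
\end{theorem}

The second theorem identifies the order of the scale.

\begin{theorem}\label{thmscale}
Let $d\ge3$ and $p\in(p_c,1)$. There exist $c,C>0$ such that, for every large $n$,
$$
a_n\ge c(\log n)^{1/(d-1)}\qquad\text{and}\qquad\sup_N\Pp(M_n=N)\le C(\log n)^{-1/(d-1)} .
$$
Moreover, for every $\lambda\ge1$,
$$
\limsup_{m\to\infty}\frac1{\log m}\sum_{m\le n\le m^2}\frac1n\,{\bf 1}\big\{a_n>\lambda(\log n)^{1/(d-1)}\big\}\le\frac C\lambda .
$$
\end{theorem}

\begin{cor}\label{cortorus}
Both theorems remain true, with the same $a_n$ and $b_n$, if $M_n$ is replaced by the size of the second largest open cluster of the torus $(\Z/n\Z)^d$.
\end{cor}

\subsubsection{Related results and approaches}

The lower bound of surface order on $Q(N)$ is due to Aizenman, Delyon and Souillard \cite{ADS}. The matching upper bound is due to Kesten and Zhang \cite{KZ}, together with the slab theorem of Grimmett and Marstrand \cite{GM}. Cerf \cite{Cerf1,Cerf2} found the constant in the exponent.

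Van der Hofstad and Redig \cite{HR} showed that $M_n$ behaves as a maximum of independent variables. In the supercritical phase, they obtained the law of large numbers, and a double exponential limit along implicitly defined thresholds $u_n(x)$. Such a statement leaves open how far apart the thresholds are, and whether they are asymptotically affine in $x$. To our knowledge, neither the order of the fluctuations nor a limit law under affine normalization was previously available for $d\ge3$. Lemma \ref{lempoisson} below is a version of their comparison with independent variables.

The local surgery of Section \ref{secrise} is Kesten's method for ratio limit theorems \cite{Kesten}. It was adapted to lattice clusters by Madras \cite{Madras}, and applied to maximal clusters by van der Hofstad and Kager \cite{HK}. We use the resulting inequality to bound the total variation of the hazard rate. The global surgery of Section \ref{secslab} is a higher-dimensional form of Hammond's area-gain argument for planar circuits \cite[Section 4]{Hammond}, in which the plane is cut and a strip is inserted. A circuit can be cut at two points, whereas our cut severs about $N^{(d-1)/d}$ open edges, far more than we can afford to repair individually.

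\subsection{Extensions}

We expect the Gumbel limit to hold along all integers, and $a_n/(\log n)^{1/(d-1)}$ to converge. We prove neither assertion. Our arguments allow the hazard rate to drop abruptly at rare values of $N$. A possible cause of such a drop is the completion of an atomic layer on a facet of the droplet; first-order transitions of this kind occur in the effective model of Ioffe and Shlosman \cite{IS}. Excluding them appears to require information on the regularity of the Wulff crystal, of which we use none.

\subsection{The structure of the paper}

Section \ref{sectools} fixes notation and states the results that we quote. The proof then has three steps. Section \ref{secrise} shows that $h$ can increase only slowly. Section \ref{secslab} shows that $h(N)\le CN^{-1/d}$. Section \ref{seclaw} deduces that $h$ is almost constant on most of the windows that determine the law of $M_n$, and proves the theorems. Each step opens with an outline.

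\section{Notation and tools}\label{sectools}

\subsection{Notation}

Distances and diameters are taken in the $\ell^\infty$ norm. Two sites are $*$-adjacent if they are at distance one. The words \emph{connected} and \emph{component} refer to nearest-neighbour adjacency unless they carry the prefix $*$. For a set of sites $S$, we write $\partial S$ for the set of edges with exactly one endpoint in $S$. An open cluster \emph{of} a region is a component of the graph formed by the sites of the region and the open edges between them.

Fix $C_0=C_0(d)$ such that at most $e^{C_0s}$ $*$-connected sets of size $s$ contain a given site. We use the Loomis--Whitney inequality in the following form: if $r\ge2$ and each of the $r$ coordinate projections of $V\subset\Z^r$ to $\Z^{r-1}$ has at most $i$ elements, then $|V|\le i^{r/(r-1)}$.

\subsection{Supercritical percolation}

\begin{lemma}[Cerf \cite{Cerf1,Cerf2}]\label{lemcerf}
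There exists $\kappa\in(0,\infty)$ such that $-\log Q(N)\sim\kappa N^{(d-1)/d}$.
\end{lemma}

By translation invariance, $\rho(N)=\E\big(|\cl|^{-1};N\le|\cl|<\infty\big)$. Since $Q(2N)\le Q(N)/2$ for large $N$, it follows that
\begin{equation}\label{eqrhoq}
\frac{Q(N)}{4N}\le\rho(N)\le Q(N),\qquad F(N)\sim\kappa N^{(d-1)/d},\qquad b_n\sim\Big(\frac{d\log n}\kappa\Big)^{d/(d-1)} .
\end{equation}

\begin{lemma}[Local uniqueness \cite{PP,Pisztora}]\label{lemunique}
There exists $c>0$ such that, for all large $K$, a box whose sides have lengths in $[K,3K]$ has exactly one open cluster of diameter at least $K/2$ with probability at least $1-e^{-cK}$.
\end{lemma}

\begin{lemma}[Grimmett and Marstrand \cite{GM}]\label{lemgm}
There exist $k_0$ and $\vartheta>0$ such that, for $k\ge k_0$, each site of $\{1,\dots,k\}\times\Z^{d-1}$ lies in an infinite open cluster of this slab with probability at least $\vartheta$.
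\end{lemma}

The bound is uniform in $k$ because each site lies in a subslab of thickness $k_0$.

\subsection{Connectivity of boundaries}

The following standard facts are proved in \cite{Timar}.

\begin{lemma}\label{lemtop}
Let $r\ge2$.
\begin{enumerate}
\item In $\Z^r$, or in a coordinate half-space of $\Z^r$, let $D$ be $*$-connected and let $D'$ be a $*$-component of its complement. The sites of $D'$ that are $*$-adjacent to $D$ form a $*$-connected set.
\item Let $\Sigma\subset\Z^r$ be finite and connected, and let $D$ be a $*$-component of its complement. The sites of $\Sigma$ that are $*$-adjacent to $D$ form a connected set.
\end{enumerate}
\end{lemma}

\subsection{Poisson approximation}

\begin{lemma}[Arratia, Goldstein and Gordon \cite{AGG}]\label{lemagg}
Let $W=\sum_x\xi_x$ be a finite sum of indicators. Suppose that each index $x$ has a neighbourhood $U_x\ni x$ such that $\xi_x$ is independent of $(\xi_y:y\notin U_x)$. Then
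$$
\big|\Pp(W=0)-e^{-\E W}\big|\le\sum_x\sum_{y\in U_x}\E\xi_x\,\E\xi_y+\sum_x\sum_{y\in U_x\setminus\{x\}}\E(\xi_x\xi_y).
$$
\end{lemma}

\subsubsection{Convention regarding constants}

All constants are positive and depend only on $d$ and $p$. Numbered constants keep their values once chosen. The letters $c$ and $C$ stand for constants whose values need not agree between occurrences.

\section{The hazard rate cannot rise quickly}\label{secrise}

\begin{prop}\label{proprise}
There exists $C>0$ such that $h(N)\le h(N-1)+C/N$ for all large $N$.
\end{prop}

\noindent{\bf Sketch of the proof.} A cluster of size $N$ has order $N$ places at which a single edge decides whether one leaf is attached. Given everything else, its size is a constant plus a binomial variable of variance of order $N$. The logarithm of a binomial mass function has second differences of order $-1/N$, and a lower bound on these differences survives mixing.

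\begin{definition}
For $x\in3\Z^d$, let $e_x$ be the edge from $x$ to $x+{\bf e}_1$. We call $x$ a switch if all other edges at $x$ are closed. The switch is on or off according as $e_x$ is open or closed. It serves the cluster of $x+{\bf e}_1$.
\end{definition}

We need the following case of Madras's pattern theorem \cite{Madras}. A proof is included at the end of the section.

\begin{lemma}\label{lempattern}
There exists $\gamma>0$ such that the following holds for all $y\in\Z^d$ and all large $s$. The probability that $|\cl(y)|=s$, and that $\cl(y)$ is served by fewer than $\gamma s$ switches that are on or by fewer than $\gamma s$ that are off, is at most $e^{-\gamma s}$.
\end{lemma}

\noindent{\bf Proof of Proposition \ref{proprise}.}
Let $\omega^\circ$ be obtained from the configuration $\omega$ by turning every switch off. The set of switches does not depend on the states of the edges $e_x$. Hence, given $\omega^\circ$, the switches are independently on with probability $p$.

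Call $y$ the marker of a finite cluster if it is the least vertex of that cluster outside $3\Z^d$. Every finite cluster with at least two vertices has a marker, and operating switches does not change it. Let $\mu(a,r)$ be the average, over $y\in\{0,1,2\}^d$, of the probability that $y$ is the marker of an $\omega^\circ$-cluster of size $a$ served by $r$ switches. Counting clusters by their markers, we find that, for $s\ge2$,
\begin{equation}\label{eqmixture}
\rho(s)-\rho(s+1)=\sum_{a,r}\mu(a,r)\,\beta_r(s-a),\qquad\beta_r(j)=\binom rjp^j(1-p)^{r-j}.
\end{equation}

Call $(s,a,r)$ balanced if $j=s-a$ satisfies $\min\{j,r-j\}\ge\gamma s$. By Lemma \ref{lempattern}, the unbalanced terms in (\ref{eqmixture}) sum to at most $e^{-\gamma s}$. For a balanced triple with $s\ge N$,
$$
\frac{\beta_r(j-1)\beta_r(j+1)}{\beta_r(j)^2}=\frac j{j+1}\cdot\frac{r-j}{r-j+1}\ge\Big(1-\frac1{\gamma N}\Big)^2 .
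$$
We sum over these triples and apply the Cauchy--Schwarz inequality:
\begin{eqnarray*}
\Big(1-\frac1{\gamma N}\Big)\big(\rho(N)-Ce^{-\gamma N}\big)
&\le&\sum_{s\ge N}\sum_{a,r}\mu(a,r)\sqrt{\beta_r(s-a-1)\,\beta_r(s-a+1)}\\
&\le&\sqrt{\rho(N-1)\,\rho(N+1)} .
\end{eqnarray*}
By (\ref{eqrhoq}), the left-hand side is at least $(1-C/N)\rho(N)$. Taking logarithms gives the proposition. \qed

\noindent{\bf Proof of Lemma \ref{lempattern}.}
For a finite connected subgraph $\alpha$ containing $y$, let $w(\alpha)$ be the probability that the open cluster of $y$, with its open edges, equals $\alpha$. These weights sum to at most one.

The cubes $D_x=x+\{-1,0,1\}^d$, $x\in3\Z^d$, tile $\Z^d$. Call $D_x$ an on-cube of $\alpha$ if $e_x$ is the only edge of $\alpha$ at $x$. Call it an off-cube if $x\notin\alpha$ and all neighbours of $x$ lie in $\alpha$. Such a cube provides a switch in the corresponding state that serves the cluster.

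Set $k=\lceil\gamma s\rceil$, and suppose that $\alpha$ has $s$ vertices and at most $k$ off-cubes. It meets at least $4^{-d}s$ cubes that do not contain $y$. Choose $k$ of them. In each chosen cube $D_x$, add all sites of $D_x\setminus\{x\}$ and all edges between them, and remove $x$ and its edges. The new graph is connected, contains $y$, and has weight at least $c^kw(\alpha)$.

The new graph has at most $2k$ off-cubes, and they include the chosen ones. It therefore arises from at most $\binom{2k}kC^k$ choices of $\alpha$ and of the cubes. Hence the total weight of the graphs $\alpha$ under consideration is at most
$$
C^k\binom{\lceil4^{-d}s\rceil}{k}^{-1}\le(Ck/s)^k .
$$
The constants here do not depend on $\gamma$, so this is at most $e^{-\gamma s}/2$ if $\gamma$ is small. For on-cubes we use the same modification, and then add $x$ and $e_x$. \qed

\section{Gaining volume by inserting a slab}\label{secslab}

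Throughout this section, $N$ is large and $L=N^{1/d}$.

\begin{prop}\label{propslab}
There exists $C>0$ such that, for all large $N$,
\begin{equation}\label{eqgain}
Q\big(N+\lceil L^{d-1}\rceil\big)\ge\exp\{-CL^{d-2}\}\,Q(N).
\end{equation}
Consequently, $h(N)\le CN^{-1/d}$.
\end{prop}

\noindent{\bf Sketch of the proof.} We cut the configuration along a hyperplane through the droplet, move one half by a constant distance $k$, and fill the gap with fresh percolation. Resealing the droplet costs order $L^{d-2}$ edges, and the gap contributes order $kL^{d-1}$ vertices. The cut breaks the cluster into many pieces. For a well-chosen hyperplane, however, order $L^{d-2}$ of the pieces contain all but order $L^{d-1}$ of the vertices. We reattach only these, at bounded cost for each, and take $k$ large enough to outweigh the loss.

\begin{definition}
For $j\in\Z$, the crossing edges at level $j$ are those between the half-spaces $\{x_1<Kj\}$ and $\{x_1\ge Kj\}$. Here $K$ is a constant fixed in Lemma \ref{lemadm}. The pieces of $\cl$ at level $j$ are the open clusters of these two half-spaces that are contained in $\cl$. A configuration is admissible at level $j$ if:
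\begin{enumerate}
\item[(A1)] $|\cl|\ge N$ and $\cl\subset[-N,N]^d$;
\item[(A2)] there is a finite set $S\supset\cl$, with $\partial S$ closed, whose section $\Sigma=\{y\in\Z^{d-1}:(Kj-1,y)\in S\}$ has edge boundary in $\Z^{d-1}$ of size $|\partial\Sigma|\le C_1L^{d-2}$;
\item[(A3)] $\cl$ has at least $c_1L^{d-1}$ open crossing edges;
\item[(A4)] $\sum_P\min\{|P|,L\}\le C_1L^{d-1}$, where $P$ ranges over the pieces.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemadm}
The constants $K$, $c_1$ and $C_1$ may be chosen so that, for all large $N$, the configuration is admissible at some level with probability at least $Q(N)/2$.
\end{lemma}

We prove the lemma after the proposition.

\medskip
\noindent{\bf Proof of Proposition \ref{propslab}.}
An admissible level satisfies $|j|\le N$. We may thus fix $j$ for which admissibility at level $j$ has probability at least $Q(N)/(6N)$. Set $t=Kj-1$. With $k_0$ and $\vartheta$ as in Lemma \ref{lemgm}, fix $k\ge k_0$ such that
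\begin{equation}\label{eqk}
\vartheta kc_1/2\ge C_1+2 .
\end{equation}

\noindent{\bf The operation.}
The input $\omega$ has law $\Pp$. Edges with both endpoints in $\{x_1\le t\}$ keep their states. The states of all other edges are translated by $k{\bf e}_1$. This leaves unassigned the edges of the slab $\mathbb S=\{t<x_1\le t+k\}$, and those between the planes $x_1=t$ and $x_1=t+1$. They receive independent states, which we call the filling. The output again has law $\Pp$.

\medskip
\noindent{\bf The choice of terminals.}
Suppose that $\omega$ is admissible at level $j$, and choose $S$ by a fixed rule. Identify the open crossing edges of $\cl$ with their positions in $\Sigma$. Let $\Sigma_1,\dots,\Sigma_q$ be the components of $\Sigma$ that contain such a position. Then $q\le|\partial\Sigma|$ and, by (A3), $\sum_i|\Sigma_i|\ge c_1L^{d-1}$.

Join $i$ to $i'$ if some piece is incident to open crossing edges in both $\Sigma_i$ and $\Sigma_{i'}$. This graph on $\{1,\dots,q\}$ is connected, because consecutive crossing edges on a path in $\cl$ are incident to a common piece. Take a spanning tree. For each of its edges, mark the positions of two crossing edges that witness it. For each piece with at least $L$ vertices, also mark the position of one open crossing edge incident to it. The marked positions form the set $\mathcal T$ of terminals. By (A2) and (A4), $|\mathcal T|\le3C_1L^{d-2}$.

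\medskip
\noindent{\bf Definition of a favourable filling.}
Let $\mathcal U$ be the event that, in the filling, the infinite open clusters of $\mathbb S$ contain
\begin{itemize}
\item every site $(t+1,y)$ with $y\in\mathcal T$, and
\item at least a proportion $\vartheta/2$ of the sites of $\mathbb S$ that lie over $\Sigma_1\cup\dots\cup\Sigma_q$.
\end{itemize}
The proportion in question has mean at least $\vartheta$, so the second requirement has probability at least $\vartheta/2$. By the Harris inequality, $\mathcal U$ has probability at least $\vartheta^{|\mathcal T|+1}/2$.

Let $\Sigma^*$ consist of the sites of $\Sigma$ that are $*$-adjacent to a site outside their own component of $\Sigma$. Each is within distance one of an edge of $\partial\Sigma$, so $|\Sigma^*|\le CL^{d-2}$. We prescribe the states of some edges of the filling:
\begin{itemize}
\item edges of $\mathbb S$ that lie over $\partial\Sigma$ are closed;
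\item edges of $\mathbb S$ with both endpoints over $\Sigma^*$ are open;
\item for $y\in\mathcal T$, the straight path from $(t,y)$ to $(t+k,y)$ is open.
\end{itemize}
The filling is favourable if it is obtained from an element of $\mathcal U$ by imposing these states. The prescribed edges are determined by $\omega$ and number at most $CL^{d-2}$. Given an admissible input, the filling is therefore favourable with probability at least $\exp\{-CL^{d-2}\}$.

\medskip
\noindent{\bf Properties of the output.}
Suppose that the input is admissible and the filling is favourable. The finite set
$$
\big(S\cap\{x_1\le t\}\big)\ \cup\ \big(\{t+1,\dots,t+k\}\times\Sigma\big)\ \cup\ \big((S\cap\{x_1>t\})+k{\bf e}_1\big)
$$
has closed boundary in the output. Every cluster meeting it is thus finite.

Fix $i$, and take a site over $\Sigma_i$ that lay on an infinite open path in $\mathbb S$ before the prescribed states were imposed. The portions of this path over $\Sigma_i$ remain open. Each excursion away from $\Sigma_i$ stays over a single $*$-component $D$ of $\Z^{d-1}\setminus\Sigma_i$. By Lemma \ref{lemtop}(2), the sites at which it leaves and returns are joined by prescribed open edges over $\Sigma^*$. The final departure is into the unique infinite such $D$, and the possible sites of final departure are joined to one another for the same reason.

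Hence all such sites over $\Sigma_i$ lie in one cluster of the output. This cluster contains the straight path at every terminal in $\Sigma_i$, and so the two pieces incident to the corresponding crossing edge. The terminals from the spanning tree show that the cluster is the same for every $i$. The other terminals show that it contains every piece with at least $L$ vertices. By (A4), the smaller pieces have at most $C_1L^{d-1}$ vertices in total. The cluster therefore has at least
$$
N-C_1L^{d-1}+\tfrac12\vartheta kc_1L^{d-1}\ge N+\lceil L^{d-1}\rceil
$$
vertices, by (\ref{eqk}). It is finite, and it meets $[-N,N]^d$.

\medskip
\noindent{\bf Conclusion.}
Since the output has law $\Pp$,
$$
(2N+1)^d\,Q\big(N+\lceil L^{d-1}\rceil\big)\ge\frac{Q(N)}{6N}\exp\{-CL^{d-2}\} .
$$
The polynomial factors may be absorbed because $d\ge3$. This is (\ref{eqgain}).

Given a large integer $N'$, set $N=N'-\lceil(N')^{(d-1)/d}\rceil$. By (\ref{eqgain}) and (\ref{eqrhoq}), the average of $h$ over $\{N,\dots,N+\lceil L^{d-1}\rceil-1\}$ is at most $C/L$. So $h(N'')\le C/L$ for some $N''\in[N,N']$. Proposition \ref{proprise} then gives
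$$
h(N')\le h(N'')+C(N'-N)/N\le C(N')^{-1/d}.
$$
This completes the proof. \qed

\noindent{\bf Proof of Lemma \ref{lemadm}.}
We use a block argument. The construction of a closed cutset from bad blocks follows \cite{KZ,Zhang}.

\medskip
\noindent{\bf Good and bad blocks.}
For $z\in\Z^d$, let $B_z=Kz+\{0,\dots,K-1\}^d$. Call $z$ good if every box that is a union of blocks $B_{z'}$ with $\|z'-z\|\le1$ has exactly one open cluster of diameter at least $K/2$. For a single block, we call this cluster its core. Set $\epsilon=e^{-2C_0-4}$. Indices at mutual distance at least three are good independently. By Lemma \ref{lemunique}, we may fix $K$ so that, for every finite $V\subset\Z^d$,
\begin{equation}\label{eqbad}
\Pp(\text{every }z\in V\text{ is bad})\le\epsilon^{|V|}.
\end{equation}
Let $\Gamma_z$ be the $*$-component of bad indices containing $z$, with $\Gamma_z=\emptyset$ if $z$ is good. These sets are almost surely finite.

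Let $H$ be either $\Z^d$ or a coordinate half-space that is a union of blocks, and let $P$ be an open cluster of $H$ of diameter at least $K$. Then
\begin{equation}\label{eqcore}
\text{if $P$ meets $B_z$ and $z$ is good, $P$ contains the core of each $B_{z'}\subset H$ with $\|z'-z\|\le1$.}
\end{equation}
Indeed, these blocks form a box, in which $P$ contains a path of diameter at least $K/2$.

Suppose further that $P$ is finite. Let $A(P)$ be the set of indices of the blocks that it meets. Let $I(P)$ consist of the elements of $A(P)$ that are $*$-adjacent to the infinite $*$-component of the complement of $A(P)$ in the index set of $H$. By (\ref{eqcore}), every element of $I(P)$ is bad. By Lemma \ref{lemtop}(1), $I(P)$ is $*$-connected. If a coordinate ray in the index set meets $A(P)$, then its last point in $A(P)$ belongs to $I(P)$.

\medskip
\noindent{\bf Three typical properties.}
On the event $\{N\le|\cl|<\infty\}$, write $A=A(\cl)$ and $I=I(\cl)$, and let $\Gamma$ be the bad $*$-component containing $I$. Set $Y_z=\min\{(1+|\Gamma_z|)^d,L\}$. We claim that, for suitable $C_2$ and $C_3$, the part of this event on which one of
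\begin{equation}\label{eqtypical}
|\Gamma|\le C_2L^{d-1},\qquad\text{at least half of $A$ is good},\qquad\sum_{z\in A}Y_z\le C_3N
\end{equation}
fails has probability at most $Q(N)/2$.

The set $I$ meets both halves of the first coordinate axis. Hence $\Gamma$ contains a point $r{\bf e}_1$ with $0\le r<|\Gamma|$. The first property thus fails with probability at most $\sum_{s>C_2L^{d-1}}s(e^{C_0}\epsilon)^s$. By Lemma \ref{lemcerf}, this is at most $Q(N)/6$ if $C_2$ is large. The second property fails with probability at most $\sum_{s\ge N/K^d}(2e^{C_0}\epsilon^{1/2})^s\le e^{-cN}$.

For the third, let $V$ be a deterministic finite set. Then
$$
\frac1L\sum_{z\in V}Y_z\le\frac{|V|}L+\sum_\zeta g(\zeta),\qquad g(\zeta)=|\zeta|\min\Big\{\frac{(1+|\zeta|)^d}L,1\Big\},
$$
where $\zeta$ ranges over the bad $*$-components that meet $V$. Note that $e^{g(\zeta)}-1\le L^{-1}(1+|\zeta|)^{d+1}e^{|\zeta|}$. Expand $\prod_\zeta\big(1+(e^{g(\zeta)}-1)\big)$ as a sum over families of disjoint sets, and apply (\ref{eqbad}) to each family. This gives
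$$
\E\exp\Big\{\frac1L\sum_{z\in V}Y_z\Big\}\le\exp\Big\{\frac{|V|}L\Big(1+\sum_{s\ge1}(1+s)^{d+1}(e^{1+C_0}\epsilon)^s\Big)\Big\}\le e^{C|V|/L}.
$$
When the first property holds, $I$ takes one of at most $\exp\{CL^{d-1}\}$ values. For each value, let $V$ be the set of $z$ such that all $d$ coordinate lines through $z$ meet $I$. Then $A\subset V$, and $|V|\le CN$ by the Loomis--Whitney inequality. By Markov's inequality and a union bound, the first property holds and the third fails with probability at most $\exp\{(C-C_3)L^{d-1}\}$. Taking $C_3$ large proves the claim.

It remains to show that (\ref{eqtypical}) implies admissibility at some level. Condition (A1) holds, since $\cl$ has diameter at most $K|I|\le N$.

\medskip
\noindent{\bf The enclosing set.}
Let $\omega^+$ be obtained by opening every edge both of whose endpoints lie in blocks with index outside $\Gamma$. Let $S$ be the $\omega^+$-cluster of the origin. Then $S\supset\cl$. Every edge of $\partial S$ is closed in $\omega$ and has an endpoint in a block of $\Gamma$, so
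\begin{equation}\label{eqsurface}
|\partial S|\le CL^{d-1}.
\end{equation}

We check that $S$ is finite. Let $D$ be a $*$-component of $\Z^d\setminus\Gamma$. Its elements that are $*$-adjacent to $\Gamma$ are good, and they form a $*$-connected set by Lemma \ref{lemtop}(1). Their cores therefore lie in a single $\omega$-cluster, which we call $\cl_D$.

Follow an $\omega^+$-open path from a vertex of $\cl$ in a block of $I$. It is $\omega$-open up to its first entry into the blocks of some $D$, so $\cl_D=\cl$ by (\ref{eqcore}). Suppose that it later leaves the blocks of one such component $D$, and next enters those of a different one, $D'$. The intervening portion is $\omega$-open and has diameter at least $K$. By (\ref{eqcore}), $\cl_{D'}=\cl_D$. Thus $\cl_D=\cl$ whenever $S$ meets a block of $D$.

The infinite $*$-component $D_\infty$ is disjoint from $A$, because a $*$-path from infinity first meets $A$ at a point of $I$. Hence $\cl_{D_\infty}\ne\cl$, and $S$ is finite.

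\medskip
\noindent{\bf The pieces.}
Consider a level $j$ at which $\cl$ meets both half-spaces. Each piece $P$ meets the layer of blocks that borders the cut on its side. We assign to $P$ an index $z\in A(P)$ in this layer for which
\begin{equation}\label{eqanchor}
\min\{|P|,L\}\le K^dY_z .
\end{equation}
If $P$ has diameter less than $K$, any such index will do. Otherwise, take one with maximal second coordinate. Then $z\in I(P)$, so $I(P)\subset\Gamma_z$. The set $I(P)$ meets all faces of the bounding box of $A(P)$, whence $|P|\le K^d|\Gamma_z|^d$. This proves (\ref{eqanchor}).

A block borders the cut at two levels, and meets at most $K^d$ pieces at each. Summing over the levels under consideration,
\begin{equation}\label{eqpieces}
\sum_j\sum_P\min\{|P|,L\}\le2K^{2d}\sum_{z\in A}Y_z\le CN .
\end{equation}

\noindent{\bf The choice of level.}
Among the indices with $z_1=j-1$, let $g_j$ be the number of good elements of $A$, and $i_j$ the number of elements of $I$. For each good $z\in A$, the cores of $B_z$ and $B_{z+{\bf e}_1}$ lie in $\cl$ and are joined within the union of these two blocks. So $\cl$ has at least $g_j$ open crossing edges at level $j$.

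We have $\sum_jg_j\ge N/(2K^d)$, and projection along ${\bf e}_1$ gives $g_j\le|I|\le C_2L^{d-1}$. The Loomis--Whitney inequality within the layer gives $g_j\le g_j^{1/(d-1)}i_j$. The levels with $g_j<c_1L^{d-1}$ thus contribute at most $c_1^{1/(d-1)}C_2N$ to $\sum_jg_j$. Fix $c_1$ so that this is at most $N/(4K^d)$. Then at least $cL$ levels satisfy (A3). Averaging (\ref{eqsurface}) and (\ref{eqpieces}) over them, we find one that also satisfies (A2) and (A4), provided that $C_1$ is large. \qed

\section{The law of the largest cluster}\label{seclaw}

We can now prove the theorems. Write $t_n=d\log n$. The law of $M_n$ is determined by $F$, in the following sense.

\begin{lemma}\label{lempoisson}
There exists $c>0$ such that, for all large $n$ and all integers $N\ge1$,
$$
\big|\Pp(M_n<N)-G\big(F(N)-t_n\big)\big|\le n^{-c}.
$$
\end{lemma}

The proof appears after those of the theorems. In view of the lemma, we must show that $F$ is almost linear on the window in which $F-t_n$ is bounded.

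The reason is a comparison of two counts. By Proposition \ref{proprise}, the total rise of $h$ on $[N,2N]$ is bounded, and hence so is its total variation. A typical value of $h$ has order $N^{-1/d}$, so $h$ can change by a fixed proportion of that value only about $N^{1/d}$ times. The interval contains about $N^{(d-1)/d}$ windows. For $d\ge3$ the second count is much the larger, and most windows see no such change.

\medskip
\noindent{\bf Proof of Theorem \ref{thmgumbel}.}
Set
$$
T=\log m,\qquad R=\log T,\qquad N_*=T^{d/(d-1)},\qquad\eta=N_*^{-1/2}.
$$
Sums over $n$ are over $m\le n\le m^2$. For any interval $J$,
\begin{equation}\label{eqharmonic}
\sum_{n:\,t_n\in J}\frac1n\le|J|+\frac1m .
\end{equation}
By (\ref{eqrhoq}), there is an interval $\mathcal I=[cN_*,CN_*]$ that contains $F^{-1}(t_n+s)$, and its integer part, for all these $n$ and all $|s|\le R$. By Proposition \ref{propslab}, $h\le CT^{-1/(d-1)}$ on $\mathcal I$.

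\medskip
\noindent{\bf The variation of the hazard rate.}
Let $u(N)=\log\max\{h(N),\eta\}$. On $\mathcal I$, this function takes values in $[\log\eta,0]$. By Proposition \ref{proprise}, its increments are at most $C/(N_*\eta)$. Therefore
$$
\sum_{N\in\mathcal I}|u(N)-u(N-1)|\le C/\eta .
$$
Define
$$
w_n=\sum_{N:\,|F(N)-t_n|\le R}|u(N)-u(N-1)| .
$$
Exchanging the order of summation and using (\ref{eqharmonic}), we obtain
\begin{equation}\label{eqw}
\sum_n\frac{w_n}n\le\frac{C(2R+1)}\eta\le CR\,N_*^{1/2}.
\end{equation}

Call $n$ flat if $h(\lfloor b_n\rfloor)\le2\eta$. For flat $n$, the value $t_n$ lies in one of at most $CN_*$ intervals $[F(N),F(N+1))$, each of length at most $2\eta$. By (\ref{eqharmonic}),
\begin{equation}\label{eqflat}
\sum_{n\text{ flat}}\frac1n\le CN_*\Big(2\eta+\frac1m\Big)\le CN_*^{1/2}.
\end{equation}

\noindent{\bf The distance from the Gumbel law.}
We claim that, if $n$ is not flat, then
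\begin{equation}\label{eqdelta}
\Delta_n\le C\big(w_n+T^{-1/(d-1)}\big).
\end{equation}
We may assume that $w_n\le1/2$. Let $|s|\le R$, and set $y=F^{-1}(t_n+s)$. Then
$$
\big|u(\lfloor y\rfloor)-u(\lfloor b_n\rfloor)\big|\le w_n<\log2 .
$$
Since $n$ is not flat, the truncation at $\eta$ is inactive at both points. The slope of $F^{-1}$ on $[t_n-R,t_n+R]$ thus lies between $e^{-w_n}a_n$ and $e^{w_n}a_n$. Hence $x(s)=(y-b_n)/a_n$ lies between $e^{-w_n}s$ and $e^{w_n}s$. As $xG'(x)$ is bounded,
$$
|G(x(s))-G(s)|\le Cw_n .
$$

Now apply Lemma \ref{lempoisson} with $N=\lfloor y\rfloor+1$. Since $G$ is $1$-Lipschitz,
$$
\big|\Pp\big(M_n\le b_n+a_nx(s)\big)-G(s)\big|\le h(\lfloor y\rfloor)+n^{-c}\le CT^{-1/(d-1)} .
$$
The last two displays control the supremum defining $\Delta_n$ on $[x(-R),x(R)]$. Both $G(-R)$ and $1-G(R)$ are at most $1/T$, so monotonicity extends the bound to all $x$. This proves (\ref{eqdelta}).

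\medskip
\noindent{\bf Conclusion.}
By (\ref{eqw}), (\ref{eqflat}) and (\ref{eqdelta}),
$$
\frac1T\sum_n\frac{\Delta_n}n\le C\Big(R\,T^{-\frac{d-2}{2d-2}}+T^{-\frac1{d-1}}\Big)\le CR\,T^{-\frac1{2d-2}},
$$
which is the stated bound. Since $1/(4d)<1/(2d-2)$, Markov's inequality shows that the sum of $1/n$ over $[m,m^2]\setminus\mathcal N$ is $o(\log m)$. Summing over $m=2^{2^i}$ shows that $\mathcal N$ has logarithmic density one. \qed

\noindent{\bf Proof of Theorem \ref{thmscale}.}
The lower bound on $a_n$ follows from Proposition \ref{propslab} and (\ref{eqrhoq}).

By Lemma \ref{lempoisson}, $\Pp(M_n=N)\le h(N)+2n^{-c}$. For $N\ge b_n/2$, this is at most $C(\log n)^{-1/(d-1)}$. The same lemma and (\ref{eqrhoq}) give $\Pp(M_n<b_n/2)\le2n^{-c}$, which covers the smaller $N$.

Finally, we retain the notation of the preceding proof. If $a_n>\lambda(\log n)^{1/(d-1)}$, then $t_n$ lies in one of at most $CN_*$ intervals of length at most $\lambda^{-1}T^{-1/(d-1)}$. By (\ref{eqharmonic}), the sum of $1/n$ over these $n$ is at most $CT/\lambda+CN_*/m$. Dividing by $T$ gives the last assertion. \qed

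\noindent{\bf Proof of Lemma \ref{lempoisson}.}
Note that $G(F(N)-t_n)=\exp\{-n^d\rho(N)\}$. Set $\ell=\lceil\log n\rceil^{2d}$. By Lemma \ref{lemcerf}, $n^dQ(\ell)\le1/n$. This settles the case $N>\ell$.

Let $N_0$ be the least integer with $n^d\rho(N_0)\le2\log n$. Since $h(N)\to0$, we have $n^d\rho(N_0)\ge\log n$. The case $N<N_0$ therefore follows from the case $N=N_0$ by monotonicity. We assume from now on that $N_0\le N\le\ell$. By Lemma \ref{lemcerf} and (\ref{eqrhoq}),
\begin{equation}\label{eqdouble}
\rho(N)\le2n^{-d}\log n,\qquad Q(2N)\le n^{-3d/2},
\end{equation}
where we used $2^{(d-1)/d}>3/2$.

Let $\xi_x$ indicate that $x$ is the root of a cluster with size in $[N,\ell]$. This variable depends only on the edges within distance $\ell$ of $x$. Set $W=\sum_{x\in\Lambda_n}\xi_x$, so that $|\E W-n^d\rho(N)|\le1/n$. The events $\{M_n<N\}$ and $\{W=0\}$ can differ in only two ways: a finite cluster with more than $\ell$ vertices meets $\Lambda_n$, or $\xi_x=1$ for some $x$ within distance $\ell$ of the boundary of $\Lambda_n$. The total probability of these is at most $C\ell(\log n)/n$.

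For $x\ne y$, we claim that
\begin{equation}\label{eqpair}
\E(\xi_x\xi_y)\le\rho(N)^2+C\ell^d\,Q(2N).
\end{equation}
If $\xi_x\xi_y=1$, the clusters of $x$ and $y$ are distinct. For disjoint sets $V$ and $V'$ with no edge between them, the events $\{\cl(x)=V\}$ and $\{\cl(y)=V'\}$ are independent. Such pairs contribute at most $\rho(N)^2$. Otherwise, a closed edge within distance $\ell$ of $x$ joins the two clusters. Opening it places $x$ in a finite cluster with at least $2N$ vertices. Summing over the choice of this edge gives the second term.

Apply Lemma \ref{lemagg}, with $U_x$ the set of sites of $\Lambda_n$ within distance $2\ell$ of $x$. By (\ref{eqdouble}) and (\ref{eqpair}),
$$
\big|\Pp(W=0)-e^{-\E W}\big|\le Cn^d\ell^d\big(\rho(N)^2+\ell^dQ(2N)\big)\le1/n .
$$
The lemma follows. \qed

\noindent{\bf Proof of Corollary \ref{cortorus}.}
The theorems used $M_n$ only through Lemma \ref{lempoisson}, so it suffices to prove that lemma on the torus. Let $s=\lceil\log n\rceil^2$, so that $\ell=s^d$. By Lemma \ref{lemunique}, with probability at least $1-1/n$, every box of the torus with sides in $[s,3s]$ has exactly one open cluster of diameter at least $s/2$.

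Suppose that this occurs. Two cubes of side $s$ that differ by a unit translation lie in a common such box. The large clusters of all these cubes thus belong to one cluster of the torus, which has more than $\ell$ vertices. Any cluster with more than $\ell$ vertices contains a path of diameter at least $s/2$ inside a cube of side $s$, and so coincides with this one.

The second largest cluster is therefore the largest of those with at most $\ell$ vertices. Define roots of such clusters by lifting them to $\Z^d$. The variables $\xi_x$, and pairs of them within distance $2\ell$, then have the same laws as in $\Z^d$. The estimate for $\Pp(W=0)$ applies unchanged. \qed

\end{document}
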